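# The Langevin equation of a weakly reversible network can be positive recurrent, transient, or explosive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weakly reversible reaction networks were recently shown to have bounded deterministic dynamics and positive recurrent jump dynamics. We ask whether the intermediate model, the reflected chemical Langevin equation, is stable as well. In general it is not. We give a reversible network of deficiency zero whose Langevin equation explodes for all rate constants and all volumes, under both normal and constrained reflection. On the other hand, we prove positive recurrence for every weakly reversible bimolecular network with inflows and outflows, in any number of species. The proofs use Lyapunov functions adapted to the scaling of the reaction rates.

## 1 Introduction

Mass action kinetics comes in three standard forms. At small copy numbers it is a Markov jump process, and in the limit of large volume it is an ordinary differential equation. Between the two lies the chemical Langevin equation [9, 10], a diffusion often simulated in place of the jump process.

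The stability of the first two models is now understood for weakly reversible networks. Boundedness and permanence of the deterministic dynamics were proved in [12, 13]. Anderson and Kim [7] conjectured that the jump process is positive recurrent. This was proved for two species in [1] and in general in [8, 14]. For complex balanced networks it follows from the earlier works [4, 5].

Less is known about the diffusion. It can reach the boundary of the orthant, so it needs a boundary rule. Leite and Williams [11] introduced the *constrained Langevin equation*, which is reflected in the direction of the drift; see also [6]. They proved well-posedness and non-explosion for *mass-dissipating* networks with inflows and outflows. In such a network, some strictly positive linear functional is increased by no reaction other than the inflows. This excludes even $A\rightleftharpoons 2A$.

We address two questions that this leaves open. Can weak reversibility replace mass dissipation? And does the Anderson–Kim statement hold for the Langevin equation? We know of no earlier answer to either, although the Langevin version does not seem to have been recorded as a formal conjecture. Both answers are negative in general, and both are positive for bimolecular networks with inflows and outflows.

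Two techniques come from earlier work. Lyapunov functions made of homogeneously scaling pieces, with a separate treatment of a strip along an axis, were used for reaction networks in [2]. The finite family of affine functions in Section 3 is the affine barrier of [12]. We need a version that tolerates small errors, and we prove it in the appendix.

### 1.1 The model

A network consists of species $S_1,\dots,S_d$ and finitely many reactions $y_r\to y_r'$, with complexes $y_r,y_r'\in\mathbb N_0^d$. We write $\mathcal C$ for the set of complexes, $\zeta_r=y_r'-y_r$, and $|x|=\sum_i x_i$ for $x\in\mathbb R_+^d$. We use the following terms.

- The *order* of the network is $\max_{y\in\mathcal C}|y|$.
- The network is *bimolecular* if its order is at most two.
- It is *weakly reversible* if every reaction lies on a directed cycle of reactions.
- It is *open* if it contains the flows $\emptyset\rightleftharpoons S_i$ for every $i$.

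Given rate constants $\kappa_r>0$, put
$$\lambda_r(x)=\kappa_r x^{y_r},\qquad \mu(x)=\sum_r\lambda_r(x)\zeta_r .$$
Let $\delta>0$ be the inverse square root of the volume. A *solution* of the reflected Langevin equation is a continuous adapted process in $\mathbb R_+^d$ that satisfies
$$dX=\mu(X)\,dt+\delta\sum_r\zeta_r\sqrt{\lambda_r(X)}\,dW_r+\mu(X)\,dL^0+\sum_{i=1}^d e_i\,dL^i \tag{1}$$
up to the time $T_\infty=\lim_n T_n$, where $T_n=\inf\{t:|X_t|\ge n\}$.

Here the $W_r$ are independent Brownian motions, and $L^0,\dots,L^d$ are continuous, adapted and nondecreasing. The process $L^0$ grows only when $X\in\partial\mathbb R_+^d$. For $i\geq1$, $L^i$ grows only when $X_i=0$.

The case $L^0\equiv0$ is *normal reflection*. The case $L^1\equiv\dots\equiv L^d\equiv0$ is *constrained reflection*. For open networks the latter is the equation of [11], up to the normalization of the boundary term. Our results apply to every solution, so we never use uniqueness.

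The generator and the carré du champ are
$$\mathcal Lf=\mu\cdot\nabla f+\frac{\delta^2}{2}\sum_r\lambda_r(\zeta_r\cdot\nabla)^2f,\qquad \Gamma f=\delta^2\sum_r\lambda_r(\zeta_r\cdot\nabla f)^2 .$$
Constants $c,C>0$ may depend on the network, the rate constants and $\delta$, and may change from line to line.

### 1.2 Two examples and the main results

Our examples are the reversible networks
$$\mathrm{E1}:\qquad 2A\ \underset{\kappa_2}{\overset{\kappa_1}{\rightleftharpoons}}\ 3A+B,\qquad 8A+2B\ \underset{\kappa_4}{\overset{\kappa_3}{\rightleftharpoons}}\ 8A+3B,$$
$$\mathrm{E2}:\qquad A\ \underset{1}{\overset{4}{\rightleftharpoons}}\ 2A+B\ \underset{M}{\overset{1}{\rightleftharpoons}}\ 2A+2B,\qquad \emptyset\ \underset{1}{\overset{4M}{\rightleftharpoons}}\ A,\qquad \emptyset\ \underset{1}{\overset{1/M}{\rightleftharpoons}}\ B .$$

**The deterministic and jump models.** The network E1 has four complexes, two linkage classes and rank two, so its deficiency is zero. It is detailed balanced for all rate constants. The network E2 is detailed balanced at $(4M,1/M)$. In both cases the jump process is non-explosive and has a product-form Poisson stationary law on each communicating class [4, 5].

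**The Langevin model.** For a compact set $\mathcal K$, let $\tau_{\mathcal K}$ be its hitting time, taken to be infinite if $\mathcal K$ is not reached before $T_\infty$.

**Definition 1.1.** Equation (1) is:

- *positive recurrent* if there is a compact $\mathcal K$ such that every solution from a deterministic initial point has $T_\infty=\infty$ almost surely and $\mathbb E[\tau_{\mathcal K}]<\infty$;
- *transient* if, for each compact $\mathcal K$, there is an initial point from which every solution has $\mathbb P(\tau_{\mathcal K}=\infty)>0$;
- *explosive* if there is an initial point from which every solution has $\mathbb P(T_\infty<\infty)>0$.

We obtain positive recurrence from the following condition.

**Condition 1.2.** There are a $C^2$ function $V\ge1$ with $c|x|\le V(x)\le C(1+|x|)$ and a compact set $\mathcal K$ such that
$$\mathcal LV\le C\mathbf 1_{\mathcal K}-cV\ \text{ on }\mathbb R_+^d,\qquad \mu\cdot\nabla V\le0\ \text{ on }\partial\mathbb R_+^d,\qquad \partial_iV\le0\ \text{ on }\{x_i=0\}.$$

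**Theorem 1.3.** *Let $\delta>0$ be arbitrary.*

*(a) For every open, weakly reversible, bimolecular network and all rate constants, equation (1) is positive recurrent. Moreover, there are a compact $\mathcal K$ and constants $c,C>0$ such that every solution started at $x$ satisfies*
$$\mathbb E\big[e^{c\tau_{\mathcal K}}\big]\le C(1+|x|),\qquad \mathbb E|X_t|\le C\big(1+e^{-ct}|x|\big).$$
*Every Feller family of solutions has an invariant probability measure.*

*(b) For E2 with $M\ge\max(1,200/\delta^2)$, equation (1) with constrained reflection is transient.*

*(c) For E1 and all rate constants, equation (1) is explosive. For solutions started at $(x_1,x_2)$, we have $\mathbb P(T_\infty<\infty)\to1$ as $x_1\to\infty$ with $x_2$ bounded. The same holds after adding the flows $\emptyset\rightleftharpoons A$ and $\emptyset\rightleftharpoons B$ with arbitrary rate constants.*

For open networks under constrained reflection, weak reversibility therefore guarantees positive recurrence at order two and fails to do so at order four. We do not settle order three. For normal reflection we have not tried to minimize the order of the counterexample.

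Section 2 proves (b) and (c) by studying the process near the horizontal axis. Part (a) takes three steps. Section 3 constructs a Lyapunov function for each range of values of $|x|$. Section 4 joins these functions and enforces the boundary inequalities of Condition 1.2. Section 5 deduces the probabilistic statements.

## 2 Instability along an axis

In this section we write $(x,y)$ for the concentrations of $A$ and $B$.

### 2.1 An escape criterion

The following is a standard supermartingale argument.

**Lemma 2.1.** *Let $U$ be $C^2$ on $\{x>1,\ y\ge0\}$ with $U\le x$, and let $u_0>1$. Assume that on $G=\{U\ge u_0\}$:*

1. *$\Gamma U\le U\,\mathcal LU$;*
2. *where $y=0$, we have $\mu\cdot\nabla U\ge0$, and also $\partial_yU\ge0$ unless the reflection is constrained.*

*Then a solution started at $z\in G$ stays in $G$ until $T_\infty$ with probability at least $1-\sqrt{u_0/U(z)}$. If in addition $\mathcal LU\ge cU^2$ on $G$, then $T_\infty<\infty$ with at least this probability.*

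*Proof.* Put $f=U^{-1/2}$. On $G$,
$$\mathcal Lf=-\tfrac12U^{-3/2}\mathcal LU+\tfrac38U^{-5/2}\Gamma U\le-\tfrac18U^{-3/2}\mathcal LU\le0 .$$
Let $\tau$ be the first time before $T_\infty$ at which $U(X)=u_0$, with $\tau=\infty$ if there is none. The set $G$ does not meet $\{x=0\}$. By assumption 2, the boundary terms in Itô's formula for $f$ are nonpositive up to $\tau$.

Hence $f(X_{t\wedge\tau\wedge T_n})$ is a nonnegative supermartingale, and
$$\mathbb P(\tau<T_\infty)\le\sqrt{u_0/U(z)}.$$
If $\mathcal LU\ge cU^2$, then $\mathcal Lf\le-c/8$ on $G$. The same formula gives $\mathbb E[\tau\wedge T_\infty]\le 8f(z)/c$. Thus $T_\infty<\infty$ almost surely on $\{\tau\ge T_\infty\}$. ∎

### 2.2 The network E2

*Proof of Theorem 1.3(b).* Let $U=x+\psi(y)$, where
$$\psi(0)=0,\qquad \psi'(y)=-\tfrac14\big(1+e^{-My/8}\big).$$
Then $-\frac12\le\psi'\le-\frac14$ and $\psi''>0$. The drift term is
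$$\begin{aligned}
\mu\cdot\nabla U&=(4x-x^2y)(1+\psi')+(x^2y-Mx^2y^2)\psi'+(4M-x)+(M^{-1}-y)\psi'\\
&\ge x-x^2y+\tfrac M4x^2y^2 .
\end{aligned}$$
In particular it is positive on $\{y=0\}$.

The two reactions with rate $x^2y$ contribute $\delta^2x^2y\,\psi''$ to the second-order term. All other reactions contribute nonnegative amounts. Therefore
$$\mathcal LU\ge x+x^2y\Big(\tfrac{My}{4}+\delta^2\psi''-1\Big).$$
For $y\le8/M$ we have $\delta^2\psi''\ge\delta^2M/(32e)\ge2$. For $y\ge8/M$ we have $My/4-1\ge My/8$. In both cases the bracket is at least $\max(1,My/8)$.

It follows that $\mathcal LU\ge c\sum_r\lambda_r$ for $x\ge1$. Since $\nabla U$ is bounded, $\Gamma U\le C\mathcal LU$. Lemma 2.1 therefore applies for every large $u_0$. Any compact set is disjoint from $G$ once $u_0$ is large enough, which proves transience. ∎

### 2.3 The network E1

The mechanism is as follows. For large $x$, the fast pair of reactions has a drift that pushes $y$ toward $\kappa_3/\kappa_4$. Its noise, however, is proportional to $y$ near the axis, and it holds the process in the layer $y\approx x^{-3}$. In this layer $3A+B\to2A$ is too slow to balance $2A\to3A+B$.

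We accordingly add two corrections to the function $x$. One acts at $y$ of order one. The other acts in the layer and is homogeneous under $(x,y)\mapsto(lx,l^{-3}y)$.

*Proof of Theorem 1.3(c).* Call the reactions $8A+2B\rightleftharpoons8A+3B$ *fast*. Call all others, including any flows, *slow*. For $x\ge1$, the slow rates sum to $O(x^2+x^3y)$. Put
$$\Phi=x^2+x^5y^2(1+y).$$
Since $x^2+x^5y^2\ge2x^{7/2}y$, we have $x^3y=o(\Phi)$. Here and below, $o(\cdot)$ refers to $x\to\infty$ and is uniform in $y\ge0$. In particular,
$$\mathcal Lx=\kappa_1x^2-\kappa_2x^3y+O(x)=\kappa_1x^2+o(\Phi). \tag{2}$$

**The outer correction.** The fast reactions contribute $x^8F$ to $\mathcal L$, where
$$F=y^2\Big[(\kappa_3-\kappa_4y)\,\partial_y+\tfrac{\delta^2}{2}(\kappa_3+\kappa_4y)\,\partial_y^2\Big].$$
Let $Y=\max(1,2\kappa_3/\kappa_4)$ and $k=6/\delta^2$. Define $\chi$ by
$$\chi(0)=0,\qquad \chi'(y)=-e^{-ky}-e^{-kY}.$$
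For $y\le Y$ we have $|\chi'|\le2e^{-ky}$ and $\frac{\delta^2}{2}\chi''=3e^{-ky}$, so $F\chi\ge\kappa_3e^{-kY}y^2$. For $y\ge Y$, the first-order term alone gives $F\chi\ge\frac12\kappa_4e^{-kY}y^3$. Hence $F\chi\ge c_1y^2(1+y)$ for some $c_1>0$.

Set $U_1=x^{-3}\chi(y)$. Its first and second derivatives are $O(x^{-3}(1+y))$. The slow reactions therefore contribute $O((1+y)^2)=o(\Phi)$ to $\mathcal LU_1$, and
$$\mathcal LU_1\ge c_1x^5y^2(1+y)-o(\Phi). \tag{3}$$

**The correction in the layer.** Let $s=x^3y$ and $\beta=-\chi'(0)>0$. Set $U_2=-\beta x^{-6}e^{-s}$. Then
$$\partial_xU_2=\beta x^{-7}(6+3s)e^{-s},\qquad \partial_yU_2=\beta x^{-3}e^{-s},\qquad \partial_y^2U_2=-\beta e^{-s}.$$
All first and second derivatives of $U_2$ are bounded for $x\ge1$. The slow reactions thus contribute $O(x^2+x^3y)$ to $\mathcal LU_2$.

The fast rates are at most $Cx^2s^2(1+s)$, and they multiply derivatives of size $O(e^{-s})$. They therefore contribute $O(x^2)$. Hence, for some $C_1>0$,
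$$|\mathcal LU_2|\le C_1x^2+o(\Phi). \tag{4}$$

**Verification.** Take $\theta=\kappa_1/(2C_1)$ and $U=x+\theta(U_1+U_2)$. Both corrections are nonpositive, so $U\le x$. By (2)–(4), for large $x$,
$$\mathcal LU\ge c\Phi\ge cx^2 .$$

On $\{U\ge0\}$ we have $\theta x^{-3}|\chi(y)|\le x$. This bounds $\partial_xU_1=-3x^{-4}\chi$, so $\nabla U$ is bounded there. Also $|\partial_yU|\le Cx^{-3}$. Consequently,
$$\Gamma U\le C(x^2+x^3y)+Cx^2y^2(1+y)\le C\Phi .$$
For large $u_0$, we thus have $\Gamma U\le U\mathcal LU$ and $\mathcal LU\ge cU^2$ on $\{U\ge u_0\}$.

On the axis $y=0$,
$$\partial_yU=\theta x^{-3}\big(\chi'(0)+\beta\big)=0,\qquad \partial_xU=1+6\theta\beta x^{-7}>0 .$$
The first component of $\mu$ there is $\kappa_1x^2+O(x)$, which is positive for large $x$. So $\mu\cdot\nabla U\ge0$.

All hypotheses of Lemma 2.1 hold, for every solution of (1). Since $U\to\infty$ as $x\to\infty$ with $y$ bounded, the claim follows. ∎

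## 3 Lyapunov functions at a fixed scale

From now on the network is open, weakly reversible and bimolecular, and $x\in\mathbb R_+^d$. For $\vartheta\in\{0,1\}$, let $\mathcal L_\vartheta$ be $\mathcal L$ with its second-order part multiplied by $\vartheta$. Thus $\mathcal L_1=\mathcal L$ and $\mathcal L_0=\mu\cdot\nabla$. We estimate both operators at once, because the second governs the constrained reflection.

### 3.1 Choice of the slopes

For $w\in[0,1]^d$, let $g(w)$ be the smallest positive value of $(y-y')\cdot w$ over $y,y'\in\mathcal C$, with $g(0)=1$. Since $\emptyset$ and all the $S_i$ are complexes,
$$g(w)\le w_i\quad\text{whenever } w_i>0. \tag{5}$$
Put $E(w)=g(w)/8\le1/8$. Because $\|y-y'\|_1\le4$, we have for all $y,y'\in\mathcal C$
$$\|w-p\|_\infty<E(w)\ \text{ and }\ (y-y')\cdot w>0\quad\Longrightarrow\quad(y-y')\cdot p\ge g(w)/2. \tag{6}$$

A *label* is a pair $(w,b)$, consisting of a slope $w$ and an offset $b=b(R)$ that depends on a large parameter $R$. Its *value* at $p$ is
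$$\sum_iw_iR^{p_i}-b(R).$$
A label is *almost maximal* in a finite family if its value is within $(\log R)^3$ of the largest value in that family.

**Lemma 3.1** (after [12]). *For any function $E:[0,1]^d\to(0,\infty)$, there are $\sigma\in(0,1)$ and a finite family $\mathcal A$ of labels, with slopes in $[0,1]^d$, such that:*

1. *all offsets are $O(R^\sigma)$, and some label has slope $(1,\dots,1)$;*
2. *for all large $R$ and all $p\in[0,1]^d$, every almost maximal label satisfies $\|w-p\|_\infty<E(w)$.*

The proof is in the appendix. We apply the lemma with $E=g/8$.

### 3.2 Construction and drift estimate

Let $K=\log R$ and $\mathbf 1=(1,\dots,1)$. Define the smoothed maximum
$$V_R(x)=K\log\sum_{(w,b)\in\mathcal A}\exp\Big(\frac{w\cdot(x+\mathbf 1)-b(R)}{K}\Big).$$
By Lemma 3.1(1),
$$\big|V_R(x)-|x|\big|\le CR^\sigma\qquad\text{for all }x\in\mathbb R_+^d. \tag{7}$$

Let $\langle\cdot\rangle$ denote the average over $\mathcal A$ with weights proportional to the exponentials above. Since $|\zeta_r\cdot w|\le2$,
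$$\nabla V_R=\langle w\rangle,\qquad (\zeta_r\cdot\nabla)^2V_R\le\frac1K\big\langle(\zeta_r\cdot w)^2\big\rangle\le\frac2K\big\langle|\zeta_r\cdot w|\big\rangle. \tag{8}$$

**Lemma 3.2.** *There is $c_0>0$ such that, for large $R$ and $\vartheta\in\{0,1\}$,*
$$\mathcal L_\vartheta V_R(x)\le-c_0|x|\qquad\text{whenever }R^{1/2}\le|x|\le R-1 .$$
*In the same range, $\partial_iV_R\to0$ uniformly on $\{x_i=0\}$ as $R\to\infty$.*

*Proof.* Define $p\in[0,1]^d$ by $1+x_i=R^{p_i}$. A label that is not almost maximal has weight at most $e^{-(\log R)^2}$. All rates are $O(R^2)$, so these labels contribute $o(1)$ to the estimates below.

Fix an almost maximal label with slope $w$, and write
$$P_w=\sum_r\lambda_r(x)(\zeta_r\cdot w)_+,\qquad N_w=\sum_r\lambda_r(x)(\zeta_r\cdot w)_- .$$

We first bound $N_w$ from below. Some species has $x_i\ge|x|/d$. For large $R$ this species has $p_i\ge1/4$, and hence $w_i\ge1/8$. Its outflow gives
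$$N_w\ge c|x|. \tag{9}$$

Next we bound $P_w$. Let $y\to y'$ be a reaction with $w\cdot y'>w\cdot y$. By weak reversibility there is a directed path from $y'$ back to $y$. Let $y^*\to y^{**}$ be the first reaction on this path with $w\cdot y^{**}<w\cdot y'$. Then
$$w\cdot y^*\ge w\cdot y'>w\cdot y,\qquad w\cdot(y^{**}-y^*)\le-g(w).$$
The second inequality gives $x^{y^*}\le CN_w$. The first, together with (6), gives
$$x^y\le(x+\mathbf 1)^y\le R^{-g(w)/2}(x+\mathbf 1)^{y^*}\le R^{-g(w)/2}\big(x^{y^*}+1+2|x|\big).$$
The last step uses $|y^*|\le2$. In view of (9),
$$P_w\le CR^{-\gamma}N_w,\qquad\text{where }\gamma=\tfrac12\min_{\mathcal A}g(w)>0. \tag{10}$$

By (8),
$$\mathcal L_\vartheta V_R\le\Big\langle P_w-N_w+\frac{\delta^2}{K}(P_w+N_w)\Big\rangle .$$
For large $R$, (9) and (10) bound the averaged expression by $-N_w/2\le-c|x|/2$ for every almost maximal label. These labels have total weight $1-o(1)$, which proves the drift estimate.

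Finally, suppose $x_i=0$. Then $p_i=0$, so every almost maximal label has $w_i<g(w)/8$. By (5), this forces $w_i=0$. Hence $\partial_iV_R=\langle w_i\rangle=o(1)$. ∎

## 4 Joining the scales

### 4.1 Interfaces between scales

Choose a smooth $\phi\ge0$, supported in $[1/2,2]$, with $\sum_{n\in\mathbb Z}\phi(2^{-n}u)=1$ for $u>0$. Put
$$\phi_n(x)=\phi(2^{-n}|x|),\qquad R_n=2^{n+2},\qquad h_n(x)=V_{R_n}(x)-|x| .$$
For large $|x|$, define
$$V^{(0)}=\sum_n\phi_nV_{R_n}=|x|+\sum_n\phi_nh_n .$$
On the support of $\phi_n$ we have $R_n/8\le|x|\le R_n/2$, so Lemma 3.2 applies. There, (7) and (8) give $|h_n|\le C|x|^\sigma$ and $\|\nabla h_n\|\le C$. By the product rule,
$$\mathcal L_\vartheta V^{(0)}=\sum_n\phi_n\mathcal L_\vartheta V_{R_n}+\sum_n\Big[h_n\mathcal L_\vartheta\phi_n+\vartheta\delta^2\sum_r\lambda_r(\zeta_r\cdot\nabla\phi_n)(\zeta_r\cdot\nabla h_n)\Big].$$

The cutoffs depend only on $|x|$. Hence a reaction with $|y_r'|=|y_r|$ contributes nothing to the second sum. Any other reaction contributes at most $C|x|^{\sigma-1}\lambda_r$.

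A reaction with $|y_r'|>|y_r|$ has $|y_r|\le1$, so its rate is $O(|x|)$. Let $\Lambda(x)$ be the total rate of the reactions with $|y_r'|<|y_r|$. For large $|x|$ we obtain
$$\mathcal L_\vartheta V^{(0)}\le-c_0|x|+C|x|^{\sigma-1}\big(|x|+\Lambda\big),\qquad \mathcal L_\vartheta|x|\le C|x|-\Lambda. \tag{11}$$
Adding a small multiple of $|x|$ will therefore absorb the error at the interfaces.

### 4.2 The faces of the orthant

To control the normal reflection, let
$$H(x)=2\delta^2\sum_ie^{-x_i/\delta^2}.$$
This function is bounded, and $\partial_iH=-2$ on $\{x_i=0\}$. Moreover,
$$\mathcal L_\vartheta H=2\sum_ie^{-x_i/\delta^2}\sum_r\lambda_r\Big(-\zeta_{r,i}+\tfrac\vartheta2\zeta_{r,i}^2\Big).$$
The terms with $\zeta_{r,i}\in\{0,1,2\}$ are nonpositive. If $\zeta_{r,i}<0$, then $\lambda_r\le Cx_i(1+|x|)$. Since $x_ie^{-x_i/\delta^2}$ is bounded,
$$\mathcal L_\vartheta H\le C(1+|x|). \tag{12}$$

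**Proposition 4.1.** *Condition 1.2 holds.*

*Proof.* Put $V^{(1)}=V^{(0)}+\varepsilon(|x|+H)$. By (11) and (12), as $|x|\to\infty$,
$$\mathcal L_\vartheta V^{(1)}\le\big(-c_0+C\varepsilon+o(1)\big)|x|-\big(\varepsilon-o(1)\big)\Lambda .$$
Fix $\varepsilon>0$ with $C\varepsilon\le c_0/4$. On $\{x_i=0\}$, Lemma 3.2 and the bound on $h_n$ give
$$\partial_iV^{(0)}=\sum_n\phi_n\,\partial_iV_{R_n}+\sum_nh_n\,\partial_i\phi_n=o(1).$$
So $\partial_iV^{(1)}=-\varepsilon+o(1)$ there.

Consequently there is $\rho$ such that, for $|x|\ge\rho$,
$$\mathcal L_\vartheta V^{(1)}\le-\tfrac{c_0}{2}|x|\quad(\vartheta=0,1),\qquad \partial_iV^{(1)}\le0\ \text{ on }\{x_i=0\}. \tag{13}$$
Also, $V^{(1)}=(1+\varepsilon)|x|+O(|x|^\sigma)$.

Choose $a\ge1$ larger than the maximum of $V^{(1)}$ on $\{\rho\le|x|\le2\rho\}$. Let $\Psi$ be smooth and nondecreasing, equal to $a$ on $(-\infty,a]$ and to the identity on $[a+1,\infty)$. Define
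$$V=\Psi(V^{(1)})\ \text{ for }|x|\ge\rho,\qquad V=a\ \text{ for }|x|<\rho .$$
Then $V$ is smooth and has the required growth.

Since $\Psi'\ge0$, both boundary inequalities follow from (13) on the whole boundary. Outside a compact set, $V=V^{(1)}$ and so $\mathcal LV\le-cV$. On that compact set, $\mathcal LV+cV$ is bounded. ∎

## 5 Long-time behavior

*Proof of Theorem 1.3(a).* Let $V$ and $\mathcal K$ be as in Condition 1.2. Every boundary term in Itô's formula for $V(X)$ is nonpositive. Therefore
$$\mathbb EV(X_{t\wedge T_n})\le V(x)+Ct .$$
For $n>|x|$, this gives $\mathbb P(T_n\le t)\le(V(x)+Ct)/(cn)$. Hence $T_\infty=\infty$ almost surely.

Now apply Itô's formula to $e^{ct}V(X_t)$, stop at $T_n$, and use Fatou's lemma. This yields
$$\mathbb EV(X_t)\le e^{-ct}V(x)+C/c .$$
If we also stop at $\tau_{\mathcal K}$, the term $C\mathbf 1_{\mathcal K}$ does not contribute. Since $V\ge1$, we get $\mathbb E[e^{c\tau_{\mathcal K}}]\le V(x)$. The growth bounds on $V$ turn these two inequalities into the stated estimates.

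Finally, the moment bound shows that the time averages of the laws of $X_t$ are tight. For a Feller family, the Krylov–Bogoliubov theorem then provides an invariant probability measure. ∎

## Appendix: Proof of Lemma 3.1

We work with a nonempty finite index set $J$ and an arbitrary function $E:[0,1]^J\to(0,\infty)$.

For $t\in[0,1]$, a *$t$-family* is a finite family $\mathcal A$ of labels with three properties:

- its slopes lie in $[0,t]^J$;
- it contains a label of slope $t\mathbf 1$;
- its offsets are $O(R^\sigma)$ for some $\sigma<t$.

For $t=0$ we always use the single label $(0,0)$, with $\sigma=-1$. For every $p\in[0,1]^J$, the largest value in a $t$-family is
$$tS+O(R^\sigma),\qquad\text{where }S=\sum_jR^{p_j}. \tag{14}$$

For $I\subseteq J$, let $\mathcal A_I$ consist of the labels with $w_i=t$ for all $i\in I$. Comparisons of values within $\mathcal A_I$ do not depend on the coordinates of $p$ in $I$.

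We call $\mathcal A$ *accurate on $I$* if the following holds for all large $R$ and all $p\in[0,t]^{J\setminus I}$: every label almost maximal in $\mathcal A_I$ satisfies $|w_j-p_j|<E(w)$ for all $j\notin I$. We call $\mathcal A$ *prepared* if it is accurate on every nonempty $I$.

**Step 1.** *For a prepared $t$-family there is $\eta>0$, with $\sigma<t-\eta$, with the following property. If $R$ is large and $|\max_jp_j-t|\le\eta$, then every almost maximal label satisfies $\|w-p\|_\infty<E(w)$.*

For $t=0$, any $\eta<\min(1,E(0))$ works. For $t>0$, choose $\eta<\min_{\mathcal A}E(w)$ with $t-\eta>\max(\sigma,0)$. Put $I=\{j:p_j\ge t-\eta\}$, which is nonempty.

Suppose a label has $w_j<t$ for some $j\in I$. Its value is below that of the label of slope $t\mathbf 1$ by at least
$$(t-w_j)R^{t-\eta}-O(R^\sigma).$$
This exceeds $(\log R)^3$ for large $R$.

An almost maximal label therefore lies in $\mathcal A_I$, and it is almost maximal there. Accuracy on $I$ handles the coordinates outside $I$. For $j\in I$ we have $|w_j-p_j|\le\eta<E(w)$.

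**Step 2.** *Suppose prepared $u$-families exist for all $u\in[0,t]$. Then any prepared $t$-family can be made accurate on $\emptyset$ by adding labels whose slopes have all coordinates less than $t$.*

For $t=0$ there is nothing to prove. Otherwise, choose a prepared family $\mathcal A^u$ for each $u\in[0,t]$, using the given one for $u=t$. Let $\sigma_u$ and $\eta_u$ be as in Step 1. There is a chain
$$0=u_0<\dots<u_N=t\qquad\text{with}\qquad u_{j+1}-u_j<\eta_{u_j}+\eta_{u_{j+1}} .$$
This is a form of Cousin's lemma [3]. Indeed, the supremum $u^*$ of the points reachable by such chains is itself reachable, because $\eta_{u^*}>0$. For the same reason, $u^*$ cannot be less than $t$.

Choose $s_j\in(u_j,u_{j+1})$ with
$$u_{j+1}-\eta_{u_{j+1}}<s_j<u_j+\eta_{u_j}.$$
Subtract $\sum_{i=j}^{N-1}R^{s_i}$ from every offset of $\mathcal A^{u_j}$, and take the union over $j$. The result is a $t$-family that contains the given one unchanged.

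Let $G_j$ be the largest value in the $j$-th modified family. Both $\sigma_{u_j}$ and $\sigma_{u_{j+1}}$ are less than $s_j$, so (14) gives
$$G_{j+1}-G_j=(u_{j+1}-u_j)S-(1+o(1))R^{s_j}.$$

Suppose the $j$-th family contains an almost maximal label of the union. Then the neighboring maxima exceed $G_j$ by at most $(\log R)^3$. Since every $s_i$ is positive, it follows that
$$S\le CR^{s_j}\ \text{ if }j<N,\qquad S\ge cR^{s_{j-1}}\ \text{ if }j>0 .$$
With $q=\max_ip_i\in[0,t]$, we also have $R^q\le S\le|J|R^q$. Therefore $|q-u_j|\le\eta_{u_j}$ for large $R$. Step 1, applied to $\mathcal A^{u_j}$, gives the required accuracy.

**Step 3.** *Prepared $t$-families exist for all $J$, $E$ and $t$.*

We use induction on $|J|$. Start with the single label $(t\mathbf 1,0)$, which is accurate on $J$. Process the nonempty proper subsets $I\subset J$ in order of decreasing size.

When $I$ is reached, restrict the labels of $\mathcal A_I$ to the coordinates $J'=J\setminus I$. All strict supersets of $I$ have already been treated. The restricted labels thus form a prepared $t$-family on $J'$ for the function
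$$E'(w')=E(t\mathbf 1_I,w').$$
By the induction hypothesis and Step 2, we can make this family accurate on the empty set by adding labels whose coordinates in $J'$ are all less than $t$. Extend the new slopes by $t$ on $I$, and add these labels to $\mathcal A$.

Now $\mathcal A$ is accurate on $I$. The new labels belong to $\mathcal A_{I'}$ only when $I'\subseteq I$, so accuracy on the sets treated earlier is preserved. At the end of the process, $\mathcal A$ is prepared.

Finally, apply Steps 3 and 2 with $J=\{1,\dots,d\}$ and $t=1$. Increasing $\sigma$ if necessary so that $\sigma\in(0,1)$, we obtain Lemma 3.1. ∎
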